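\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}

\title{Universal Filtering via Hidden Markov Modeling: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Moon and Weissman on the causal estimation of a stationary
ergodic signal, observed through a known invertible memoryless channel, is
revisited. It states that filters obtained by fitting hidden Markov models
to the noisy data by maximum likelihood are asymptotically optimal, both
almost surely and in expectation. A short, self-contained proof is given.
The log-likelihood is shown to converge uniformly over the model class by
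counting words, the logarithmic loss of the fitted models is controlled by
telescoping, and the filtering loss is handled by a martingale argument.
Neither the stability of the filter nor a consistency theorem for the
estimator is used. It is also shown that the positivity assumption on the
source and the randomization of the filter can both be dropped.
\end{abstract}

\section{Introduction}

In discrete filtering, a finite-alphabet signal $\{X_t\}$ is sent through a
known discrete memoryless channel (DMC), and each $X_t$ must be estimated
from the outputs $Z^t=(Z_1,\ldots,Z_t)$ seen so far. A scheme is
\emph{universal} if, without knowing the law of the signal, it does
asymptotically as well as the best filter designed for that law. The
noncausal problem was solved in \cite{DUDE}, and universal filters were
derived from universal predictors in \cite{WOWSM}.

Moon and Weissman \cite{MW} analyzed a scheme closer to common practice. It
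treats the clean signal as a Markov chain of order $k$, so that the noisy
signal is modeled as a hidden Markov process (HMP). It fits the transition
probabilities by maximum likelihood (ML) at widely spaced times, and it
filters with the fitted model. Their main theorem says that a slightly
randomized version of this scheme is universal, as $k$ grows, for stationary
ergodic sources that satisfy a positivity condition.

The proof in \cite{MW}, which is the only one we know of, consists of nine
lemmas and a corollary. It establishes exponential forgetting for the
filter, following \cite{BP}. It then obtains consistency of the misspecified
ML estimator, following \cite{Finesso}, from a generalized
Shannon--McMillan--Breiman theorem, Ascoli's theorem and a perturbation bound
for stationary distributions. Finally, it proves by a covering argument that
the filtering loss concentrates uniformly over the model class, and it
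transfers this to a model that changes with time. More recently, Yan, Jeong,
Sagan and Weissman \cite{YJSW} bounded the expected excess loss of the filter
induced by any sequential probability assignment in terms of a relative
entropy. That bound leaves two things to be done here: to show that the ML
scheme makes the relative entropy small, and to obtain an almost sure
statement.

In this paper, we prove the theorem with three short lemmas that use none of
the machinery listed above. The main point is that uniformity over the model
class is needed only for the likelihood, where it is elementary, and never
for the filter. The only limit theorems used are Birkhoff's theorem and two
standard facts about bounded martingales. The resulting statement is also
stronger, since it covers every stationary ergodic source. Weakening the
positivity condition was one of the problems left open in \cite{MW}.

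The individual devices are known. Subadditivity of HMP log-likelihoods was
exploited by Leroux \cite{Leroux}. The approximation of an almost additive
sequence by sliding-window averages, used in Lemma~\ref{lem:uniform}, is
standard in ergodic theory \cite[Proposition~A.5]{FH}, \cite{Cuneo}. The
unbiased estimate of the loss and its martingale property, used in
Lemma~\ref{lem:conc}, are due to Weissman, Ordentlich, Weinberger,
Somekh-Baruch and Merhav \cite{WOWSM}. From \cite{MW} we keep the Markov
approximation with data processing, the use of Pinsker's inequality, and the
single-letter loss comparisons. Our contribution is to combine these so that
the other steps become unnecessary. Each device is proved where it is used.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:problem}
sets up the problem. Section~\ref{sec:main} describes the filter, states the
theorem and proves it. Section~\ref{sec:ext} removes the randomization, and
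Section~\ref{sec:concl} concludes.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{General notation}

All signals take values in $\A=\{0,\ldots,M-1\}$, and $\M$ is the simplex of
column probability vectors on $\A$. Logarithms are natural. As in \cite{MW},
the channel matrix $\Pi$ is invertible and its smallest entry $\Pi_{\min}$ is
positive. With $K=\max_z\sum_x|\Pi^{-1}(z,x)|$, we have
\begin{equation}\label{eq:inv}
\|\alpha-\beta\|_1\le K\|\Pi^T\alpha-\Pi^T\beta\|_1,
\qquad \alpha,\beta\in\M .
\end{equation}
The loss matrix $\Lambda$ has entries in $[0,\Lambda_{\max}]$ and columns
$\lambda_a$, and $C_\Lambda=\max_{a,a'}\|\lambda_a-\lambda_{a'}\|_2$. The
Bayes response to $V\in\mathbb{R}^M$ is $B(V)=\arg\min_a\lambda_a^TV$, with
ties going to the lowest index.

The clean signal $X$ is stationary and ergodic, and we extend it to all
integer times. The channel output is $Z$, and $P$ is the joint law.
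Expectations and almost sure statements refer to $P$. Boldface, as in
$\mathbf{P}_{X_t|Z^t}$, denotes a conditional law viewed as a vector in
$\M$. We write $\F_t=\sigma(Z_{-\infty}^t)$.

\subsection{Hidden Markov processes}

For $k\ge1$ and $0<\delta<1/M$, let $\Theta_k^\delta$ be the set of joint
laws $Q$ under which $X$ is a stationary Markov chain of order $k$ with all
transition probabilities at least $\delta$, and $Z$ is its output through
$\Pi$. We write $Q_X(\cdot)$ and $Q_Z(\cdot)$ for the probabilities of clean
and noisy words. An ML estimator based on $z^n$ is a maximizer of $Q_Z(z^n)$
over $\Theta_k^\delta$, with ties broken by any fixed rule.

\subsection{Standard facts}

Write $a_t\simeq b_t$ if $\frac1n\sum_{t=1}^n(a_t-b_t)\to0$ almost surely. We
use the following textbook facts \cite{CT,Durrett}.
\begin{itemize}
\item[(F1)] The pair $(X,Z)$ is stationary and ergodic, being a
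time-invariant function of $X$ and an independent i.i.d.\ sequence. By
Birkhoff's theorem, $\xi_t\simeq E\xi_0$ whenever $\xi_t$ is a fixed bounded
measurable function of $(X,Z)$ shifted by $t$.
\item[(F2)] If $\{\xi_t\}$ is uniformly bounded and adapted to a filtration
$\{\mathcal{H}_t\}$, then $\xi_t\simeq E(\xi_t|\mathcal{H}_{t-1})$. This is
the strong law for bounded martingale differences.
\item[(F3)] Relative entropy satisfies $\|p-q\|_1^2\le2D(p\|q)$, and it does
not increase when both laws are passed through the same channel. A stationary
finite-alphabet process $Y$ has entropy rate
$\bar H(Y)=\lim_r\frac1rH(Y^r)=\lim_kH(Y_0|Y_{-k}^{-1})
=H(Y_0|Y_{-\infty}^{-1})$.
\end{itemize}

\section{The universal filtering problem}\label{sec:problem}

A filter is a sequence of maps $\hat X_t:\A^t\to\M$, where $\hat X_t(z^t)$ is
the law of the estimate of $X_t$. For $\mu\in\M$, let
$\ell(x,\mu)=\sum_a\Lambda(x,a)\mu(a)$. The normalized cumulative loss of the
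filter is $\frac1n\sum_{t=1}^n\ell(X_t,\hat X_t(Z^t))$. Let $\phi_n$ be its
smallest possible expectation. The target of a universal scheme is
$\Phi=\lim_n\phi_n$.

We need a formula for $\Phi$. If a clean symbol has prior law $\alpha$, the
least expected loss attainable from its noisy version is
\[
G(\alpha)=\sum_z\min_a\sum_x\alpha(x)\Pi(x,z)\Lambda(x,a).
\]
Since the channel is memoryless, conditioning on $Z^{t-1}$ gives
$\phi_n=\frac1n\sum_{t=1}^nE\,G(\mathbf{P}_{X_t|Z^{t-1}})$. Define the true
priors
\[
\alpha_t=\mathbf{P}_{X_t|Z_{-\infty}^{t-1}} .
\]
By stationarity, the $t$-th term of the sum equals
$E\,G(\mathbf{P}_{X_0|Z_{1-t}^{-1}})$. By martingale convergence,
$\mathbf{P}_{X_0|Z_{1-t}^{-1}}\to\alpha_0$ almost surely. As $G$ is
continuous and bounded,
\begin{equation}\label{eq:Phi}
\Phi=E\,G(\alpha_0).
\end{equation}

\section{Universal filtering with a fitted hidden Markov model}
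\label{sec:main}

\subsection{Description of the filter}

Fix positive numbers $\delta_k\to0$, and consider only $k$ large enough that
$M\delta_k<1$. Fix integer update times $0=m_0<m_1<m_2<\cdots$ with
\begin{equation}\label{eq:schedule}
\limsup_{i\to\infty}m_{i-1}/m_i<1 .
\end{equation}
For given $k$ and $i\ge1$, let $\hat Q_i$ be the ML estimator in
$\Theta_k^{\delta_k}$ based on $Z^{m_i}$, and let $\hat Q_0$ be any fixed
member of that class. The model in use at time $t$ is
\[
Q^t=\hat Q_i\qquad\text{for } m_i\le t<m_{i+1}.
\]
Let $U$ be uniform on the Euclidean ball of radius $\eps$ about the origin of
$\mathbb{R}^M$. The filter of \cite{MW} is
\[
\hat X_t(Z^t)[a]=\Pr\big(B(\mathbf{Q}^t_{X_t|Z^t}+U)=a\big),
\]
where the probability is over $U$ alone. We denote its normalized cumulative
loss by $L_{k,n}^\eps$.

\begin{theorem}\label{thm:main}
For every stationary ergodic source, the following limits exist and
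\begin{itemize}
\item[(a)] $\displaystyle\lim_{\eps\downarrow0}\lim_{k\to\infty}
\limsup_{n\to\infty}L_{k,n}^\eps=\Phi$ \quad a.s.,
\item[(b)] $\displaystyle\lim_{\eps\downarrow0}\lim_{k\to\infty}
\limsup_{n\to\infty}E\,L_{k,n}^\eps=\Phi$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~1]{MW}, which has ``$\le$'' in Part~(a) and
assumes in addition that $m_{i-1}/m_i\to0$ and that
$P(X_0|X_{-k}^{-1})\ge\delta_k$ a.s.\ for all $k$.

\subsection{Intuition and proof sketch}

Except at the update times, the filter acts on $Z_t$ using the model prior
\[
\beta_t=\mathbf{Q}^{t-1}_{X_t|Z^{t-1}},
\]
which is a function of $Z^{t-1}$. We compare $\beta_t$ with the true prior
$\alpha_t$ along the sample path.

Between two updates, the logarithmic loss of the model in predicting $Z$
telescopes to a difference of two log-likelihoods. Since the normalized
log-likelihood converges uniformly (Lemma~\ref{lem:uniform}), the fitted
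models predict asymptotically as well as any fixed model in the class. For
large $k$ their logarithmic loss is then close to the entropy rate, which
forces $\beta_t$ to be close to $\alpha_t$ on average
(Lemma~\ref{lem:priors}). Finally, the filtering loss may be replaced by its
conditional expectation given the noisy past (Lemma~\ref{lem:conc}). That
expectation is a continuous function of $(\alpha_t,\beta_t)$, so the ergodic
theorem finishes the proof.

\subsection{Proof of the theorem}

In the three lemmas $k$ is fixed, $\delta=\delta_k$ and
$\Theta=\Theta_k^{\delta}$. Let $S_n(Q)=-\log Q_Z(Z^n)$, with $S_0(Q)=0$.

\begin{lem}[Uniform convergence]\label{lem:uniform}
The limit $h(Q)=\lim_r\frac1rE\,S_r(Q)$ exists for every $Q\in\Theta$, and
\[
R_n\triangleq\sup_{Q\in\Theta}|S_n(Q)-nh(Q)|=o(n)\qquad\text{a.s.}
\]
\end{lem}

\emph{Proof:} Let $c=k\log(1/\delta)$ and $b=\log(1/\Pi_{\min})$. For clean
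words $u$ and $w$,
\[
\frac{Q_X(uw)}{Q_X(u)Q_X(w)}
=\prod_j\frac{Q_X(w_j|uw^{j-1})}{Q_X(w_j|w^{j-1})}.
\]
By stationarity, each conditional probability on the right is an average of
transition probabilities, so it lies in $[\delta,1]$. The factors with $j>k$
equal $1$. Hence $Q_X(uw)$ is within a factor $e^{c}$ of $Q_X(u)Q_X(w)$.
Multiplying by the channel probabilities and summing over $u$ and $w$ gives
the same relation for noisy words. Thus, abbreviating $S_n=S_n(Q)$,
\begin{equation}\label{eq:add}
\big|S_{s+r}-S_s+\log Q_Z(Z_{s+1}^{s+r})\big|\le c,
\qquad s\ge0,\ r\ge1 .
\end{equation}
Also $0\le S_{s+1}-S_s\le b$, because every conditional probability of the
next output is at least $\Pi_{\min}$. Therefore each term on the right of
\[
\sum_{s=0}^{n-1}(S_{s+r}-S_s)=\sum_{j=0}^{r-1}(S_{n+j}-S_j)
\]
is within $rb$ of $S_n$. Summing \eqref{eq:add} over $0\le s<n$ and dividing
by $nr$, we get
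\[
\Big|\frac{S_n}{n}+\frac1r\sum_{y\in\A^r}f_n(y)\log Q_Z(y)\Big|
\le\frac cr+\frac{rb}{n},
\]
where $f_n(y)$ is the fraction of $s\in\{0,\ldots,n-1\}$ with
$Z_{s+1}^{s+r}=y$. These finitely many frequencies do not involve $Q$, and
they converge to $P(Z^r=y)$ by (F1). Since $|\log Q_Z(y)|\le rb$, the
function $h_r(Q)=\frac1rE\,S_r(Q)$ satisfies, almost surely for every $r$,
\[
\limsup_{n\to\infty}\ \sup_{Q\in\Theta}
\Big|\frac{S_n(Q)}{n}-h_r(Q)\Big|\le\frac cr .
\]
It follows that $|h_r-h_{r'}|\le c/r+c/r'$ on $\Theta$. So $h_r$ converges to
a limit $h$ with $|h_r-h|\le c/r$, and $\limsup_nR_n/n\le2c/r$ for every $r$.
\quad$\blacksquare$

\medskip
To state the next lemma, define
\[
d_k=H(X_0|X_{-k}^{-1})-\bar H(X)-\log(1-M\delta_k),
\]
and note that $d_k\to0$ by (F3).

\begin{lem}[Accuracy of the priors]\label{lem:priors}
$\displaystyle\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\|\alpha_t-\beta_t\|_1
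\le K\sqrt{2d_k}$ \quad a.s.
\end{lem}

\emph{Proof:} We first exhibit one good model. Let $Q^*\in\Theta$ have
transition probabilities $(1-M\delta)P(X_0=x|X_{-k}^{-1}=u)+\delta$, where
the conditional law is chosen arbitrarily if $u$ has probability zero. For
$r\ge k$,
\[
-E\log Q_X^*(X^r)\le k\log(1/\delta)
+(r-k)\big(H(X_0|X_{-k}^{-1})-\log(1-M\delta)\big).
\]
The data processing inequality in (F3) reads
$E\,S_r(Q^*)-H(Z^r)\le-E\log Q_X^*(X^r)-H(X^r)$. Dividing by $r$ and letting
$r\to\infty$ gives $h(Q^*)\le\bar H(Z)+d_k$. Since
$S_{m_i}(\hat Q_i)\le S_{m_i}(Q^*)$, we have
$h(\hat Q_i)\le h(Q^*)+2R_{m_i}/m_i$. By Lemma~\ref{lem:uniform},
\begin{equation}\label{eq:ML}
\limsup_{i\to\infty}h(\hat Q_i)\le\bar H(Z)+d_k\qquad\text{a.s.}
\end{equation}

Next, let $q_t=\Pi^T\beta_t$, which is the law of $Z_t$ given $Z^{t-1}$ under
$Q^{t-1}$. For $m_i<s\le m_{i+1}$, telescoping gives
\[
-\sum_{t=m_i+1}^{s}\log q_t(Z_t)=S_s(\hat Q_i)-S_{m_i}(\hat Q_i)
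\le(s-m_i)h(\hat Q_i)+R_{m_i}+R_s .
\]
Adding these bounds over the blocks up to time $n$,
\[
-\sum_{t=1}^n\log q_t(Z_t)\le\sum_{t=1}^nh(Q^{t-1})+R_n
+2\sum_{i:\,m_i<n}R_{m_i}.
\]
By \eqref{eq:schedule}, $\sum_{i:\,m_i<n}m_i=O(n)$, so the terms involving
$R$ total $o(n)$ almost surely. With \eqref{eq:ML}, this yields
\begin{equation}\label{eq:logloss}
\limsup_{n\to\infty}\ -\frac1n\sum_{t=1}^n\log q_t(Z_t)\le\bar H(Z)+d_k
\qquad\text{a.s.}
\end{equation}

Finally, let $p_t=\Pi^T\alpha_t$, the true law of $Z_t$ given $\F_{t-1}$.
Both $p_t$ and $q_t$ are $\F_{t-1}$-measurable with entries at least
$\Pi_{\min}$. By (F2) and then (F1),
\[
D(p_t\|q_t)\ \simeq\ \log p_t(Z_t)-\log q_t(Z_t)\ \simeq\
-\bar H(Z)-\log q_t(Z_t).
\]
So \eqref{eq:logloss} gives $\limsup_n\frac1n\sum_{t=1}^nD(p_t\|q_t)\le d_k$
almost surely. By \eqref{eq:inv} and (F3),
$\|\alpha_t-\beta_t\|_1\le K\sqrt{2D(p_t\|q_t)}$, and concavity of the square
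root completes the proof. \quad$\blacksquare$

\medskip
We now turn to the loss. For a prior $\beta\in\M$ and an output $z$, define
the posterior, the randomized response and the risk vector by
\begin{gather*}
\psi(\beta,z)[x]=\frac{\beta(x)\Pi(x,z)}{(\Pi^T\beta)(z)},\qquad
\rho_\eps(\beta,z)[a]=\Pr\big(B(\psi(\beta,z)+U)=a\big),\\
v_\eps(\beta)[x]=\sum_z\Pi(x,z)\,\ell\big(x,\rho_\eps(\beta,z)\big).
\end{gather*}
Thus $\alpha^Tv_\eps(\beta)$ is the expected loss when the true prior is
$\alpha$ and the filter uses $\beta$.

\begin{lem}[Concentration]\label{lem:conc}
For each $\eps\ge0$, \
$\displaystyle L_{k,n}^\eps-\frac1n\sum_{t=1}^n\alpha_t^Tv_\eps(\beta_t)\to0$
\quad a.s.
\end{lem}

\emph{Proof:} If $t$ is not an update time, then $Q^t=Q^{t-1}$ and
$\mathbf{Q}^t_{X_t|Z^t}=\psi(\beta_t,Z_t)$, so the loss at time $t$ is
$\ell_t=\ell(X_t,\rho_\eps(\beta_t,Z_t))$. The $O(\log n)$ update times up to
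$n$ are negligible. Writing $v_t=v_\eps(\beta_t)$, it thus suffices to show
that $\ell_t\simeq\alpha_t^Tv_t$.

Let $\G_t=\sigma(X_{-\infty}^\infty,Z_{-\infty}^t)$ and
$\tilde\ell_t=(\Pi^{-1}v_t)[Z_t]$. Both $\ell_t$ and $\tilde\ell_t$ are
uniformly bounded and $\G_t$-measurable. Given $\G_{t-1}$, the vector
$\beta_t$ is known and $Z_t$ has law $\Pi(X_t,\cdot)$, so
\[
E(\ell_t|\G_{t-1})=v_t[X_t]=E(\tilde\ell_t|\G_{t-1}).
\]
Hence $\ell_t\simeq\tilde\ell_t$ by (F2). But $\tilde\ell_t$ is also
$\F_t$-measurable, and
$E(\tilde\ell_t|\F_{t-1})=(\Pi^T\alpha_t)^T\Pi^{-1}v_t=\alpha_t^Tv_t$.
Applying (F2) with $\{\F_t\}$ gives $\tilde\ell_t\simeq\alpha_t^Tv_t$.
\quad$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Let $\Phi_\eps=E[\alpha_0^Tv_\eps(\alpha_0)]$. If $a=B(V+U)$ and $a'=B(V)$,
the definition of $B$ gives
$0\le(\lambda_a-\lambda_{a'})^TV\le(\lambda_{a'}-\lambda_a)^TU
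\le C_\Lambda\eps$. Take $V=\psi(\alpha,z)$, and average over $U$ and over
$z$ with law $\Pi^T\alpha$, to get
\begin{equation}\label{eq:rand}
G(\alpha)\le\alpha^Tv_\eps(\alpha)\le G(\alpha)+C_\Lambda\eps,
\qquad\alpha\in\M .
\end{equation}
By \eqref{eq:Phi}, $\Phi_\eps\to\Phi$ as $\eps\downarrow0$.

Fix $\eps>0$. The number $\rho_\eps(\beta,z)[a]$ is the fraction of the
$\eps$-ball about $\psi(\beta,z)$ that lies in the fixed set $B^{-1}(a)$, so
it is continuous in $\beta$. Hence $v_\eps$ is bounded and uniformly
continuous on $\M$. For each $\eta>0$ there is therefore a constant $C$,
independent of $k$, such that
$\|v_\eps(\beta)-v_\eps(\alpha)\|_\infty\le\eta+C\|\alpha-\beta\|_1$ for all
$\alpha,\beta\in\M$. Since $\alpha_t^Tv_\eps(\alpha_t)\simeq\Phi_\eps$ by
(F1), Lemmas~\ref{lem:priors} and~\ref{lem:conc} give
\begin{equation}\label{eq:final}
\limsup_{n\to\infty}|L_{k,n}^\eps-\Phi_\eps|\le\eta+CK\sqrt{2d_k}
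\qquad\text{a.s.}
\end{equation}
Letting $k\to\infty$ and then $\eta\downarrow0$,
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\limsup_{n\to\infty}|L_{k,n}^\eps-\Phi_\eps|=0
\qquad\text{a.s.}
\end{equation}
The null set can be taken independent of $\eps$. Indeed, shrinking the radius
from $\eps$ to $\eps'$ moves the law of $U$ by $1-(\eps'/\eps)^M$ in total
variation. This changes every $L_{k,n}^\eps$, and also $\Phi_\eps$, by at
most $\Lambda_{\max}$ times that amount, so \eqref{eq:limit} extends from
rational $\eps>0$ to all $\eps>0$. Letting $\eps\downarrow0$ proves Part~(a).

The losses are bounded, so by the reverse Fatou lemma \eqref{eq:final} also
holds with $E\,L_{k,n}^\eps$ in place of $L_{k,n}^\eps$. Taking the same
limits proves Part~(b). \quad$\blacksquare$

\section{Extension: Filtering without randomization}\label{sec:ext}

The condition $\eps>0$ was used only to make $v_\eps$ continuous. A direct
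comparison gives an explicit bound that also covers $\eps=0$, that is, the
deterministic filter $B(\mathbf{Q}^t_{X_t|Z^t})$.

\begin{theorem}\label{thm:det}
For every stationary ergodic source, every $k$ with $M\delta_k<1$ and every
$\eps\ge0$,
\[
\Phi\le\liminf_{n\to\infty}L_{k,n}^\eps\le\limsup_{n\to\infty}L_{k,n}^\eps
\le\Phi+\Lambda_{\max}K\sqrt{2d_k}+C_\Lambda\eps\qquad\text{a.s.}
\]
The same bounds hold for $E\,L_{k,n}^\eps$. In particular, the deterministic
filters are universal as $k\to\infty$.
\end{theorem}

\emph{Proof:} For $v\in[0,\Lambda_{\max}]^M$, the map
$\alpha\mapsto\alpha^Tv$ is $\frac12\Lambda_{\max}$-Lipschitz on $\M$ in
$\|\cdot\|_1$. So is $G$, which is a minimum of such maps, one for each rule
$\A\to\A$. Applying \eqref{eq:rand} at $\beta$, we find
\begin{align*}
G(\alpha)\le\alpha^Tv_\eps(\beta)
&\le G(\beta)+C_\Lambda\eps+\tfrac12\Lambda_{\max}\|\alpha-\beta\|_1\\
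&\le G(\alpha)+C_\Lambda\eps+\Lambda_{\max}\|\alpha-\beta\|_1 ,
\end{align*}
where the first inequality holds because $G(\alpha)$ is the least expected
loss under $\alpha$. Put $(\alpha,\beta)=(\alpha_t,\beta_t)$ and average over
$t$. Since $G(\alpha_t)\simeq\Phi$ by (F1) and \eqref{eq:Phi},
Lemmas~\ref{lem:priors} and~\ref{lem:conc} give the almost sure bounds.
Fatou's lemma and its reverse give the bounds in expectation.
\quad$\blacksquare$

\section{Conclusion and future work}\label{sec:concl}

We derived the universality of ML hidden Markov filtering from the almost
additivity \eqref{eq:add} of the log-likelihood, a telescoping sum and the
martingale strong law. The argument applies to all stationary ergodic
sources, with or without randomization. We have not addressed the extension
to channels with memory discussed in \cite[Section~5]{MW}, or the question
raised there of letting $k$ grow with $n$. It would also be interesting to
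know what happens when the model is refitted after every symbol, since the
telescoping step relies on the updates being sparse.

\end{document}
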